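\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\fy}{\varphi}
\newcommand{\LR}[1]{\langle #1 \rangle}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[A Lyapunov functional for damped NLKG]{A short proof of exponential energy decay \\ for damped nonlinear Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Aloui, Ibrahim and Nakanishi. It states that the energy of the defocusing Klein-Gordon equation, damped outside a ball, decays exponentially in $\R^N$ or outside a star-shaped obstacle, however fast the nonlinearity grows.
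The original proof combines a Morawetz estimate in the light cone, a weighted space-time Sobolev inequality and weighted equipartition estimates.
We replace all three by one differential inequality, for the energy plus a small multiple of a localized virial.
The decay rate is bounded below polynomially in the parameters, and the obstacle needs no regularity.
A functional of the same form gives the decay in the focusing case below the ground state.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper concerns real-valued solutions of the damped nonlinear Klein-Gordon equation (NLKG)
\begin{equation}\label{eq}
 \ddot u+a(x)\dot u-\De u+u+f'(u)=0\quad\text{in }(0,\infty)\times\Om,\qquad u|_{\partial\Om}=0.
\end{equation}
Here $N\ge1$, the set $\Om\subset\R^N$ is open, and the obstacle $\mathcal O=\R^N\setminus\Om$, which may be empty, is star-shaped:\footnote{The center is the origin, as it is for the multiplier in \cite{AIN}. For another center $x_0$, translate and replace $R$ by $R+|x_0|$.}
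\begin{equation}\label{star}
 \lambda\mathcal O\subset\mathcal O\qquad(0\le\lambda\le1).
\end{equation}
The damper is measurable, and there are constants $M,R,a_0>0$ with
\begin{equation}\label{damper}
 0\le a\le M,\qquad a(x)\ge a_0\quad(|x|>R).
\end{equation}
The function $f\in C^2(\R)$ is even, with $f(0)=f'(0)=f''(0)=0$. For regular solutions, the energy
\begin{equation}
 E(u;t):=\int_\Om|\dot u|^2+|\na u|^2+|u|^2+2f(u)\,dx
\end{equation}
obeys
\begin{equation}\label{energy id}
 \dot E=-2A,\qquad A:=\int_\Om a|\dot u|^2dx.
\end{equation}
The stabilization problem is to deduce exponential decay of $E$, although $A$ sees only the kinetic energy, and possibly none of it in $|x|<R$.

\subsection{Defocusing case}
By a global weak solution we mean a function $u$ such that $(u,\dot u)$ is weakly continuous from $[0,\infty)$ to $H^1_0(\Om)\times L^2(\Om)$, $f'(u)$ is locally integrable, and \eqref{eq} holds in distributions. Put
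\begin{equation}
 g(u):=uf'(u)-2f(u).
\end{equation}
Our main purpose is to reprove the following result of Aloui-Ibrahim-Nakanishi \cite[Theorem 1.1]{AIN}, who assume in addition that $\partial\Om$ is $C^1$.

\begin{thm}[defocusing case]\label{defoc}
Let $\Om$, $a$ and $f$ be as above, and suppose that for some $C_0>0$
\begin{equation}\label{f1}
 g(u)\ge0,\qquad 0\le f(u)\le C_0(|u|^2+g(u)).
\end{equation}
Then each $(u_0,u_1)\in H^1_0(\Om)\times L^2(\Om)$ of finite energy is the initial value of a global weak solution of \eqref{eq} such that
\begin{equation}\label{decay}
 E(u;t)\le2e^{-\ga t}E(u;0)\qquad(t\ge0),
\end{equation}
where $\ga>0$ depends only on $N,M,R,a_0$ and $C_0$. The same is true under the weaker hypothesis
\begin{equation}\label{f2}
 g(u)\ge0,\qquad 0\le f(u)\le C_0(|u|^2+|u|^q+g(u)),
\end{equation}
where $2\le q<\infty$ and $(N-2)q\le2N$, except that $\ga$ also depends on $q$ and, non-increasingly, on $E(u;0)$.
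\end{thm}

The proof yields, with a constant $c_N>0$ depending only on $N$,
\begin{equation}\label{rate}
 \ga=\frac{c_N}{(1+M+a_0^{-1})(1+R)^6\,C_1^2}.
\end{equation}
Here $C_1=1+C_0$ under \eqref{f1}, and $C_1=(1+C_0)(1+S_qE(u;0)^{q/2-1})$ under \eqref{f2}, where $S_q$ is the constant in the Sobolev inequality $\|\fy\|_{L^q}^q\le S_q\|\fy\|_{H^1}^q$ on $\R^N$. The rate found in \cite{AIN} is exponentially small in $C_0+R^2$.

We briefly recall the earlier proofs. Zuazua \cite{Z90,Z91} treated nonlinearities of moderate growth by multipliers, and removed a remaining lower order term by compactness and unique continuation. Strichartz estimates and microlocal analysis extended this to subcritical powers (Dehman-Lebeau-Zuazua \cite{DLZ}) and to the critical power (Dehman-G\'erard \cite{DG}). Unique continuation is also used in the later works of Joly-Laurent \cite{JL}, on general geometries, and of Cui-Xia \cite{CX}, on small focusing solutions. For nonlinear damping, see Nakao \cite{N12}.

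The only proof of Theorem \ref{defoc} that we know is the original one. It uses Nakanishi's Morawetz estimate in the light cone, his weighted Sobolev inequality for $\iint|u|^p/t\,dxdt$, and two equipartition estimates with the weight $1/t$. The decay comes from comparing two powers of $\log T$. Weak solutions are then built by two successive truncations and limits.

We show instead that, for small $\de$ and large $\Lambda$,
\begin{equation}\label{Lyap}
 L=\Lambda E+\int_\Om\dot u\,\bigl(2X\cdot\na u+(N-\de)u\bigr)dx,\qquad X=x\min(1,R/|x|),
\end{equation}
is comparable to $E$ and satisfies $\dot L\le-\ga L$. The reason is that $2x\cdot\na+N$ is antisymmetric. For $\de=0$ the kinetic and mass terms therefore cancel exactly in the ball $|x|<R$. What remains controls $|\na u|^2$ and $g(u)$ everywhere, and $|u|^2$ outside the ball. By Poincar\'e's inequality it then controls $|u|^2$ inside as well, so no lower order term is left. A small $\de>0$ trades part of this gain for the kinetic energy.

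The ingredients are classical. Dilation multipliers outside star-shaped obstacles go back to Morawetz \cite{M}, and perturbed energies are standard in stabilization, see e.g.\ Haraux-Zuazua \cite{HZ}. The field $X$, and functionals very close to \eqref{Lyap}, were used by Nakao \cite{N01} and Ikehata \cite{I} to obtain algebraic decay for the massless wave equation. The closest argument we know is that of Ikehata-Li \cite{IL}, for the linear equation on $\R$ with a potential. They take $\de=1/2$ in our notation, and absorb the potential by the same Poincar\'e inequality, which requires it to be small. Our observation is that taking $\de$ small absorbs both the mass and the whole nonlinearity. Like the proof in \cite{AIN}, this does not apply to trapping obstacles.

\subsection{Focusing case}
The method also applies to the second result of \cite{AIN}. Let $\Om=\R^N$ and reverse the sign of $f$, both in the energy and in the equation:
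\begin{equation}\label{foc eq}
 \ddot u+a(x)\dot u-\De u+u=f'(u).
\end{equation}
We consider the three cases
\begin{enumerate}
\item $f(u)=\sum_{j=1}^k\lambda_j|u|^{p_j}$, with $\lambda_j>0$, $p_j>2+4/N$ and $(N-2)p_j<2N$;
\item $N\ge3$ and $f(u)=|u|^{2N/(N-2)}$;
\item $N=2$ and $f(u)=e^{4\pi u^2}-1-4\pi u^2-(4\pi u^2)^2/2$.
\end{enumerate}
Define
\begin{equation}
\begin{gathered}
 J(\fy):=\|\fy\|_{H^1}^2-2\int f(\fy)dx,\qquad K(\fy):=\|\fy\|_{H^1}^2-\int\fy f'(\fy)dx,\\
 m:=\inf\{J(\fy)\mid0\ne\fy\in H^1(\R^N),\ K(\fy)=0\},
\end{gathered}
\end{equation}
and let $E_F(u;t):=\|\dot u(t)\|_{L^2}^2+\|u(t)\|_{H^1}^2$ be the free energy.

\begin{thm}[{focusing case, \cite[Theorem 1.2]{AIN}}]\label{foc}
Assume \eqref{damper} and one of (1)--(3), and let $0<E_0<m$. There is $\ga=\ga(N,M,R,a_0,f,E_0)>0$ such that, whenever $E(u;0)\le E_0$ and $K(u(0))\ge0$, equation \eqref{foc eq} has a unique global solution, and
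\begin{equation}
 \frac2{N+2}E_F(u;t)\le E(u;t)\le2e^{-\ga t}E(u;0)\qquad(t\ge0).
\end{equation}
\end{thm}

For this theorem we take the Cauchy theory and the variational description of $m$ from Ibrahim-Masmoudi-Nakanishi \cite{IMN}, as \cite{AIN} does. Only the decay estimate has a new proof. In \cite{AIN} it rests on the scattering theory for the undamped equation, whereas here it follows from an inequality at fixed time. The proof of Theorem \ref{defoc} uses nothing from \cite{IMN}.

Below, $r=|x|$, and $\|\cdot\|$ and $\LR{\cdot|\cdot}$ are the norm and inner product of $L^2(\Om)$. We write $\|\fy\|_{H^1}^2=\|\na\fy\|^2+\|\fy\|^2$, and extend functions in $H^1_0(\Om)$ by zero.

\section{Proof in the defocusing case: Theorem \ref{defoc}}
We first reduce the theorem to the following subcritical statement, which is then proved in Section \ref{sec sub}.

\begin{lem}\label{sub}
Assume \eqref{star} and \eqref{damper}. Let $f\in C^1(\R)$ satisfy $f(0)=f'(0)=0$, either \eqref{f1} or \eqref{f2}, and for some $C>0$
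\begin{equation}\label{Lip}
 |f'(y)-f'(z)|\le C(1+|y|+|z|)^{1/N}|y-z|.
\end{equation}
Then for all data in $H^1_0\times L^2$, equation \eqref{eq} has a unique solution with $(u,\dot u)\in C([0,\infty);H^1_0\times L^2)$. Its energy is non-increasing and satisfies \eqref{decay} with a rate of the form \eqref{rate}, which does not involve $C$.
\end{lem}

\subsection{Truncation of nonlinearity and data}
We use the second of the two truncations in \cite{AIN}. The first is not needed, because we truncate the data too. The limit is taken as in Strauss \cite{S}.

For $k\in\N$ let $f_k(z)=f(z)$ if $|z|\le k$, and
\begin{equation}
 f_k(z)=f(k)\rho^2+Ng(k)(\rho^{2+1/N}-\rho^2)\qquad\text{if }\rho:=|z|/k\ge1.
\end{equation}
In the latter range $g_k(z):=zf_k'(z)-2f_k(z)=g(k)\rho^{2+1/N}$. So $f_k$ and $g_k$ are non-negative and continuous, and $f_k$ is $C^1$ and satisfies \eqref{Lip}. Under \eqref{f2} we have, for $\rho\ge1$,
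\begin{equation}
\begin{split}
 f_k(z)&\le C_0(k^2+k^q+g(k))\rho^2+Ng_k(z)\\
 &\le(C_0+N)(|z|^2+|z|^q+g_k(z)).
\end{split}
\end{equation}
Under \eqref{f1} the same holds without the $q$-th powers. Replacing $C_0$ by $C_0+N$ only changes $c_N$ in \eqref{rate}.

Let $v_k$ solve \eqref{eq} with $f_k$ in place of $f$, and with the data
\[
 v_k(0)=\max(-k,\min(u_0,k)),\qquad\dot v_k(0)=u_1.
\]
Denote its energy by $E_k(t)$. Since $zf'(z)=g+2f\ge0$, we have $f_k(v_k(0))=f(v_k(0))\le f(u_0)$, so $E_k(0)\le E(u;0)$. Lemma \ref{sub} gives, with $\ga$ as in \eqref{rate},
\begin{equation}\label{decay k}
 E_k(t)\le\min(1,2e^{-\ga t})E(u;0).
\end{equation}
By the Rellich and Arzel\`a-Ascoli theorems, a subsequence of $v_k$ converges to some $u$ in $C([0,T];L^2_{loc}(\R^N))$ for all $T$, and almost everywhere. Hence $v_k(t)\to u(t)$ weakly in $H^1_0$ for every $t$, and $f_k'(v_k)\to f'(u)$ almost everywhere.

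Testing the equation with $v_k$ and using \eqref{decay k}, we get
\begin{equation}
 \int_0^T\!\!\int_\Om v_kf_k'(v_k)\,dxdt\le(1+T+MT)E(u;0).
\end{equation}
Also $|f_k'(z)|\le\max_{|y|\le l}|f'(y)|+zf_k'(z)/l$ whenever $0<l\le k$. So $f_k'(v_k)$ is uniformly integrable on bounded subsets of $[0,\infty)\times\Om$, and by Vitali's theorem it converges to $f'(u)$ in $L^1$ on such sets. For $\psi\in C_c^\infty(\Om)$, the right side of
\[
 \LR{\dot v_k(t)|\psi}=\LR{u_1+av_k(0)-av_k(t)|\psi}+\int_0^t\LR{v_k|\De\psi-\psi}-\LR{f_k'(v_k)|\psi}\,ds
\]
therefore converges locally uniformly in $t$. Together with \eqref{decay k}, this shows that $u$ is a weak solution with data $(u_0,u_1)$, and that $\dot v_k(t)\to\dot u(t)$ weakly in $L^2$ for every $t$.

Finally fix $t$, and pass to a subsequence along which $v_k(t)\to u(t)$ almost everywhere. Weak lower semicontinuity and Fatou's lemma turn \eqref{decay k} into \eqref{decay}. Thus Theorem \ref{defoc} follows from Lemma \ref{sub}.

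\subsection{Uniform decay in the subcritical case}\label{sec sub}
We now prove Lemma \ref{sub}. By \eqref{Lip} and $H^1_0\subset L^{2+2/N}$, the map $f':H^1_0\to L^2$ is Lipschitz on bounded sets. Elementary semigroup theory \cite[Section 4.3 and Chapter 6]{CH}, valid on any open set, gives a unique maximal solution. It depends continuously on the data, and it is global if it stays bounded in $H^1_0\times L^2$. For data in $C_c^\infty(\Om)$ it satisfies
\begin{equation}\label{reg}
 u\in C^1_tH^1_0\cap C^2_tL^2,\qquad\De u\in C_tL^2.
\end{equation}
This gives \eqref{energy id}, first for such data and then by density for all data. Since $f\ge0$, all solutions are global. By density again, it suffices to prove \eqref{decay} under \eqref{reg}.

Let $X=x\min(1,R/r)$, so that $|X|\le R$. Its Jacobian matrix $X'$ equals $I$ for $r<R$, and $(R/r)(I-x\otimes x/r^2)\ge0$ for $r>R$. Thus $\dv X\ge0$, and $b:=N-\dv X$ satisfies
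\begin{equation}\label{b}
 b=0\quad(r<R),\qquad1\le b\le N\quad(r>R).
\end{equation}
Put $Z=2X\cdot\na+N$. For $\fy\in H^1_0(\Om)$, integration by parts gives
\begin{equation}\label{parts}
 \LR{\fy|Z\fy}=\int b|\fy|^2dx,\qquad\LR{f'(\fy)|Z\fy}=\int2bf(\fy)+Ng(\fy)\,dx.
\end{equation}
The shape of the obstacle enters only through the Laplacian.

\begin{lem}\label{Rellich}
If $\fy\in H^1_0(\Om)$ and $\De\fy\in L^2(\Om)$, then
\begin{equation}
 \LR{-\De\fy|Z\fy}\ge\int2\na\fy\cdot X'\na\fy+b|\na\fy|^2dx.
\end{equation}
\end{lem}

On a smooth domain this is Rellich's identity with its boundary term dropped. We prove it for all $\Om$ at the end of the section.

Let $P=\LR{\dot u|(Z-\de)u}$, with $\de\in(0,1)$ to be chosen. The equation, \eqref{parts} and Lemma \ref{Rellich} yield
\begin{equation}\label{virial}
 \dot P\le-W(u)+\de\bigl[K(u)-\|\dot u\|^2\bigr]+\int b|\dot u|^2dx-\LR{a\dot u|(Z-\de)u},
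\end{equation}
where, with the defocusing sign, $K(u)=\|u\|_{H^1}^2+\int uf'(u)dx$ and
\begin{equation}\label{W}
\begin{split}
 W(u)&:=\int2\na u\cdot X'\na u+b\bigl(|\na u|^2+|u|^2+2f(u)\bigr)+Ng(u)\,dx.
\end{split}
\end{equation}
Every term in $W$ is non-negative, and by \eqref{b}
\begin{equation}\label{W low}
 W(u)\ge\|\na u\|^2+\int_{r>R}|u|^2dx+\int g(u)dx.
\end{equation}
The missing part of the mass is recovered from
\[
 \int_{r<R}|u|^2dx\le\int(\dv X)|u|^2dx=-2\LR{u|X\cdot\na u}\le\tfrac12\|u\|^2+2R^2\|\na u\|^2,
\]
which gives the Poincar\'e inequality
\begin{equation}\label{Poin}
 \|u\|^2\le2\int_{r>R}|u|^2dx+4R^2\|\na u\|^2.
\end{equation}
Since $\|u\|_{H^1}^2\le E(u;0)$, either hypothesis on $f$ implies
\[
 \int f(u)dx\le C_1\Bigl[\|u\|_{H^1}^2+\int g(u)dx\Bigr],
\]
with $C_1\ge1$ as in \eqref{rate}. Hence, by \eqref{W low} and \eqref{Poin},
\begin{equation}\label{coer}
\begin{split}
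 E+K(u)-\|\dot u\|^2&=2\|u\|_{H^1}^2+\int4f(u)+g(u)\,dx\\
 &\le6C_1(2+4R^2)W(u).
\end{split}
\end{equation}
Choose $\de=[6C_1(2+4R^2)]^{-1}$. Then the first two terms on the right of \eqref{virial} add up to at most $-\de E$.

The other two terms are controlled by the damping. Indeed $b\le Na/a_0$, $\|a\dot u\|^2\le MA$, and $\|(Z-\de)u\|\le B\|u\|_{H^1}$ with $B=2R+N$. Therefore $|P|\le BE/2$ and
\begin{equation}\label{P dot}
 \dot P\le-\de E+\frac N{a_0}A+B\sqrt{MAE}\le-\frac\de2E+\Bigl(\frac N{a_0}+\frac{MB^2}{2\de}\Bigr)A.
\end{equation}
Set $\Lambda=2B+N/a_0+MB^2/\de$ and $L=\Lambda E+P$. Since $\dot E=-2A$, we obtain
\begin{equation}\label{L dot}
 \frac23\Lambda E\le L\le\frac43\Lambda E,\qquad\dot L\le-\frac\de2E\le-\frac{3\de}{8\Lambda}L.
\end{equation}
This gives \eqref{decay} with the rate $3\de/(8\Lambda)$, which is bounded below by \eqref{rate} for a suitable $c_N$. Only Lemma \ref{Rellich} remains to be proved.

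\begin{proof}[Proof of Lemma \ref{Rellich}]
We use a one-sided dilation, a device familiar from Pohozaev identities (cf.\ \cite{RS}). The maps $\Phi_s(x)=x-sX(x)$, $0<s<1/2$, are uniformly bi-Lipschitz bijections of $\R^N$, and $\Phi_s(\mathcal O)\subset\mathcal O$ by \eqref{star}. So composition with $\Phi_s$ preserves compact support in $\Om$, and by density $\fy_s:=\fy\circ\Phi_s\in H^1_0(\Om)$. Put $w_s=(\na\fy)\circ\Phi_s$. By convexity and a change of variables,
\begin{align*}
 2\LR{\De\fy|\fy-\fy_s}&=2\LR{\na\fy|\na\fy_s-\na\fy}\le\|\na\fy_s\|^2-\|\na\fy\|^2\\
 &=\int_{\R^N}|(I-sX')w_s|^2-\det(I-sX')|w_s|^2\,dx\\
 &=s\int_{\R^N}(\dv X)|w_s|^2-2w_s\cdot X'w_s\,dx+O(s^2).
\end{align*}
As $s\to0$, we have $w_s\to\na\fy$ in $L^2$, and hence $(\fy-\fy_s)/s=s^{-1}\int_0^sX\cdot w_\tau\,d\tau\to X\cdot\na\fy$ in $L^2$. Divide by $-s$, let $s\to0$, and add $N\LR{-\De\fy|\fy}=N\|\na\fy\|^2$.
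\end{proof}

This completes the proof of Theorem \ref{defoc}.

\section{Proof in the focusing case: Theorem \ref{foc}}
Now $f$ and $g$ enter \eqref{W} with the opposite sign, so the task is to choose $X$ such that $W$ is still coercive. In each of the cases (1)--(3), $f$ is a sum or series of powers $|u|^p$, $p>2+4/N$, with positive coefficients. In particular
\begin{equation}\label{super}
 0\le2f\le\tfrac N2g,\qquad uf'(u)\le(1+\tfrac N2)g,\qquad2f\le\tfrac N{N+2}uf'(u).
\end{equation}

\subsection{Variational estimates}
Let $K_0=K$ and $K_2(\fy)=\|\na\fy\|^2-\frac N2\int g(\fy)dx$. The functionals $H_j=J-K_j$ are
\begin{equation}
 H_0(\fy)=\int g(\fy)dx,\qquad H_2(\fy)=\int|\fy|^2+\tfrac N2g(\fy)-2f(\fy)\,dx.
\end{equation}
Their integrands contain no derivative and increase with $|\fy|$. We quote two static facts from \cite[Lemma 2.3 and Theorem 1.1]{IMN}, where $K_0$ and $2K_2$ are called $K_{1,0}$ and $K_{N,-2}$. For $\fy\in H^1(\R^N)$ and $j=0,2$,
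\begin{gather}
 H_j(\fy)<m\implies K_j(\fy)\ge0,\label{V1}\\
 J(\fy)<m,\ K_0(\fy)\ge0\implies K_2(\fy)\ge0.\label{V2}
\end{gather}
They imply bounds that survive multiplication by a cut-off.

\begin{lem}\label{cut}
There is $\nu=\nu(N,f,E_0)\in(0,1)$ with the following property. If $u,v\in H^1$, $J(u)\le E_0$, $K(u)\ge0$ and $|v|\le|u|$, then
\begin{equation}\label{cut est}
 \frac N2\int g(v)dx\le(1-\nu)\|\na v\|^2,\qquad\int vf'(v)dx\le(1-\nu)\|v\|_{H^1}^2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{V2}, $H_j(v)\le H_j(u)\le E_0$. Fix $\kappa\in(0,1)$ with $\kappa^{-N/2}E_0<m$. Applying \eqref{V1} to $v(\sqrt\kappa\,x)$ gives
\[
 \frac N2\int g(v)dx\le\kappa\|\na v\|^2,\qquad\int vf'(v)dx\le\kappa\|\na v\|^2+\|v\|^2.
\]
The first bound and \eqref{super} also give $\int vf'(v)dx\le3\|\na v\|^2$. Put $\nu=(1-\kappa)/4$, and average the two bounds on $\int vf'(v)dx$ with the weights $1-\nu$ and $\nu$.
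\end{proof}

\subsection{Coercivity of the localized virial}
Enlarging $R$, we may assume $R\ge56N$. Put $\eta=\nu/(3+2R^2)$ and $R_1=Re^{1/\eta}$, so that $d\mu=\eta\,d\rho/\rho$ is a probability measure on $[R,R_1]$. We now take
\begin{equation}
 X=\phi(r)x,\qquad\phi(r)=\mu((r,\infty)),\qquad\sigma:=-r\phi'(r)=\eta\mathbf 1_{\{R<r<R_1\}}.
\end{equation}
Then $X'\ge(\phi-\sigma)I$ and $b=N-\dv X=N(1-\phi)+\sigma$. Define $W$ by \eqref{W}, with this $X$ and with $-f,-g$ in place of $f,g$.

\begin{lem}\label{foc coer}
If $u\in H^1$, $J(u)\le E_0$ and $K(u)\ge0$, then $W(u)\ge\frac\eta4\|u\|_{H^1}^2$.
\end{lem}

\begin{proof}
Regrouping the terms of $W$, we have
\begin{equation}\label{layers}
 W(u)\ge\int G(\rho)\,d\mu(\rho)+\int\sigma\bigl(|u|^2-|\na u|^2-2f(u)\bigr)dx,
\end{equation}
where
\[
 G(\rho):=\int_{r<\rho}2|\na u|^2-Ng(u)\,dx+N\int_{r>\rho}|\na u|^2+|u|^2-uf'(u)\,dx.
\]
Apply the first bound of \eqref{cut est} to $v=\min(1,(\rho+1-r)_+)u$, and the second to $v=\min(1,(r-\rho+1)_+)u$. In both cases $|\na v|^2\le2(|\na u|^2+|u|^2)$, so
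\[
 G(\rho)\ge\nu\|\na u\|^2+\nu\int_{r>\rho}|u|^2dx-7N\int_{|r-\rho|<1}|\na u|^2+|u|^2\,dx.
\]
An interval of length $2$ has $\mu$-measure at most $2\eta/R$. So the $\mu$-average of the last term is at most $\frac\eta4\|u\|_{H^1}^2$ in size. Moreover $\int2f(u)dx\le\|\na u\|^2$ by \eqref{super} and \eqref{cut est}, and $\nu(1-\phi)+\sigma\ge\eta$ for $r>R$. Thus \eqref{layers} gives
\[
 W(u)\ge(\nu-2\eta)\|\na u\|^2+\eta\int_{r>R}|u|^2dx-\frac\eta4\|u\|_{H^1}^2.
\]
Since $\nu-2\eta=\eta(1+2R^2)$, the first two terms add up to at least $\frac\eta2\|u\|_{H^1}^2$ by \eqref{Poin}.
\end{proof}

\subsection{End of the proof of Theorem \ref{foc}}
The undamped equation is locally wellposed in $H^1\times L^2$ \cite[Theorem 1.1]{IMN}, and the bounded linear term $a\dot u$ does not affect this. By the usual regularization, the maximal strong solution satisfies the energy identity \eqref{energy id} and the localized virial identity, which is \eqref{virial} with equality and with the present $X$, $K$ and $W$.

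We have $J(u(t))\le E_0$ throughout. If $K(u(t))\ge0$ then $H_0(u(t))\le E_0$, while if $K(u(t))<0$ then $H_0(u(t))\ge m$ by \eqref{V1}. By continuity $K(u(t))\ge0$ persists, as in Payne-Sattinger \cite{PS}. The last inequality of \eqref{super} then gives
\begin{equation}\label{free}
 \frac2{N+2}E_F\le E\le E_F.
\end{equation}

In case (1), this bound already makes $u$ global. To cover all cases we quote, following \cite{AIN}, a consequence of the global Strichartz bounds and the perturbation Lemma 4.5 of \cite{IMN}: \emph{there is $\varepsilon=\varepsilon(N,f,E_0)>0$ such that a strong solution of $\ddot u-\De u+u-f'(u)=h$ on a bounded interval $I$, with $E\le E_0$ and $K(u)\ge0$ on $I$ and $\|h\|_{L^1(I;L^2)}\le\varepsilon$, has finite Strichartz norms on $I$.} Here $h=-a\dot u$ is bounded in $L^\infty_tL^2_x$. If the maximal time $T^*$ were finite, the statement would apply on a short interval $[T^*-\tau,T^*)$, and $u$ would extend past $T^*$. Hence $u$ is global.

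For the decay, take $\de=\eta/8$. Lemma \ref{foc coer} and $K(u)\le\|u\|_{H^1}^2$ give
\begin{equation}
 -W(u)+\de\bigl[K(u)-\|\dot u\|^2\bigr]\le-\de E_F\le-\de E.
\end{equation}
Also $|X|\le R_1$ and $0\le b\le(N+1)a/a_0$. In view of \eqref{free}, the estimates \eqref{P dot} and \eqref{L dot} now hold with $B=(N+2)(2R_1+N)$, and with $(N+1)/a_0$ in place of $N/a_0$. This proves Theorem \ref{foc} with $\ga=3\de/(8\Lambda)$. \qed

\end{document}
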